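# Inertial manifolds for delay equations with monotone feedback and arbitrary delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every dissipative equation $\dot x(t)=f(x(t),x(t-\tau))$ with $f_y\neq0$ has a $C^1$ inertial manifold with exponential tracking. No restriction on the delay and no spectral gap condition is needed. The dimension is at most $\tau\max|f_y|/\pi+2$, and the constant $1/\pi$ is optimal. Under a standard dissipativity condition we determine the least possible dimension to within one. For Wright's equation we determine it exactly, and we obtain the exact dimension of the global attractor away from the Hopf values. The construction uses Kukavica's idea of parametrizing the manifold by nodal values.

## 1. Introduction

Rescaling time multiplies $f$ by $\tau$, so we consider

$$\dot x(t)=f(x(t),x(t-1)),\qquad f=f(x,y)\in C^1(\mathbb R^2).\tag{1}$$

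The phase space is $X=C([-1,0])$ with the maximum norm, and $x_t(\theta)=x(t+\theta)$. We assume that (1) generates a semiflow $S(t)$ with a global attractor $\mathcal A$, that is, a compact invariant set attracting all bounded sets.

An *inertial manifold* of dimension $d$ is a positively invariant set that contains $\mathcal A$, is locally bi-Lipschitz equivalent to $\mathbb R^d$, and attracts bounded sets exponentially. The problem is whether such manifolds exist when the delay is large. The classical construction needs large spectral gaps, whereas the gaps between the real parts of the characteristic roots of a scalar equation with one delay tend to zero.

### Previous results

For small delay, inertial manifolds go back to Ryabov and Driver; see Chicone [7]. The strongest general results are those of Anikushin [1], under a frequency inequality, and of Buza and Haller [5], under a spectral gap condition. Both require the nonlinearity to be small relative to spectral data of a linear part. Even for the Suarez–Schopf oscillator in its oscillatory regime, Anikushin and Romanov [2] obtained only analytical-numerical evidence for a two-dimensional inertial manifold.

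For monotone feedback, Mallet-Paret [14] constructed a Morse decomposition, and Mallet-Paret and Sell [16] proved a Poincaré–Bendixson theorem. Graph representations are known for certain low-dimensional invariant sets:

- Walther [20] and Walther and Yebdri [21] treat the two-dimensional, slowly oscillating part of the attractor.
- Krisztin, Walther and Wu [12] treat a three-dimensional set, which in some cases is the whole attractor [11].

In higher dimensions, McCord and Mischaikow [17] constructed a semiconjugacy from the attractor onto a flow on a disk. This gives no upper bound on its dimension. To my knowledge, no existence theorem for inertial manifolds at arbitrary delay was known, even for Wright's equation.

### New results

Let $\delta\in\{-1,1\}$ be the sign of $f_y$. Call $n\ge1$ *admissible* if $(-1)^n=-\delta$. Thus $n$ is even for negative feedback and odd for positive feedback. Our nodal values are

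$$N_tx=\bigl(x(t),x(t-1),\dots,x(t-n+1)\bigr)\in\mathbb R^n.$$

We call an $n$-dimensional inertial manifold $\mathcal N$ *nodal* if it has the following three properties.

**(M1) Graph.** Let $P$ be the spectral projection onto the $n$ leading modes of any equation $\dot z=az+bz(t-1)$ with constant coefficients and $\delta b>0$. Then $\mathcal N$ is an open subset of the graph of a globally Lipschitz $C^1$ map $PX\to\ker P$.

**(M2) Exponential tracking.** There is $\gamma>0$ with the following property. For each bounded $D\subset X$ there are $C,t_0$ such that every $\varphi\in D$ has a $\psi\in\mathcal N$ with

$$\|S(t)\varphi-S(t-t_0)\psi\|\le Ce^{-\gamma t}\qquad(t\ge t_0).$$

**(M3) Exact reduction.** There are globally Lipschitz $C^1$ maps $\Phi:\mathbb R^n\to X$ and $G:\mathbb R^n\to\mathbb R$ such that solutions starting in $\mathcal N$ satisfy

$$x_t=\Phi(N_tx),\qquad x(t-n)=G(N_tx)$$

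for $t\ge n$. On $\mathcal A$ these identities hold for all real $t$. Consequently $\xi=N_tx$ solves the ordinary differential equation

$$\dot\xi_j=f(\xi_j,\xi_{j+1})\quad(0\le j<n),\qquad \xi_n:=G(\xi).\tag{2}$$

**Theorem A (existence).** *Let $I$ be a compact interval containing the values of all elements of $\mathcal A$. Suppose $\delta f_y>0$ on $I\times I$, and put $B=\max_{I\times I}|f_y|$. Then (1) has a nodal inertial manifold of every admissible dimension $n>B/\pi$.*

The manifold belongs to the unmodified equation, and the bound does not involve $f_x$. Section 6 shows that the theorem fails if one assumes only $\delta f_y\ge0$.

We count equilibria as periodic solutions. The *index* of a solution $p$ with period $\omega\ge1$ is the number of eigenvalues of $DS(\omega)(p_0)$ of modulus at least one, counted with algebraic multiplicity. It does not depend on the period chosen. Let $\nu$ be the supremum of the indices of all periodic solutions.

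**Theorem B (least dimension).**

*(a) Every inertial manifold of (1) has dimension at least $\nu$.*

*(b) Suppose that $\delta f_y>0$ on $\mathbb R^2$ and that, for some $R>0$,*

$$xf(x,y)<0\quad\text{whenever }|x|\ge R,\ |y|\le|x|.\tag{D}$$

*Then (1) has a nodal inertial manifold of every admissible dimension $n\ge\nu$. In particular, if $\nu\ge1$, the least dimension of an inertial manifold is $\nu$ or $\nu+1$.*

For $f=-B\tanh y$, the zero solution has index greater than $B/\pi-1/2$. Hence the constant $1/\pi$ in Theorem A cannot be lowered.

**Theorem C (Wright's equation).** *Consider*

$$\dot x(t)=-\alpha\bigl(e^{x(t-1)}-1\bigr),\qquad \tfrac\pi2+2\pi(k-1)\le\alpha<\tfrac\pi2+2\pi k,\quad k\ge1.$$

*This equation has a nodal inertial manifold of dimension $2k$, and no inertial manifold of smaller dimension. If the first inequality is strict, the topological, Hausdorff and box-counting dimensions of $\mathcal A$ all equal $2k$.*

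The generalized Wright conjecture [3, 10] asserts that $\mathcal A$ is the closure of the unstable manifold of zero. Theorem C establishes the dimension that this conjecture suggests. We do not prove the conjecture itself.

**Corollary D.** *The Suarez–Schopf equation $\dot x=x-x^3-\alpha x(t-\tau)$, with $\alpha,\tau>0$, has a two-dimensional nodal inertial manifold whenever $\alpha\tau<2\pi$.*

This is Theorem A with $B=\alpha\tau$. It gives the $C^1$ manifold sought in [2], as a graph over the spectral plane used there. The oscillatory parameters in [2, Table 1] all satisfy $\alpha\tau<3.6$.

### Method

Kukavica [13] constructs inertial manifolds for one-dimensional parabolic equations. He evolves a finite-dimensional subspace and uses the zero number to show that its images are graphs over nodal values. The graphs converge because two solutions with equal nodal values at a terminal time approach each other before that time.

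We follow this scheme, with nodes spaced by the delay. In [13] the contraction comes from taking $n$ sufficiently large, by compactness. To reach the optimal $n$ we argue differently. We first obtain contraction for the linearized equation from the indices of periodic solutions (Proposition 7). We then integrate it along level sets of the nodal map (Proposition 8).

### Quoted results

Besides the basic theory of delay equations [8], we use the following.

**(Q1)** [16, Theorems 2.1 and 7.1]. Suppose $\delta f_y>0$ on $\mathbb R^2$. The $\omega$-limit set of a bounded solution is either a periodic orbit, or every solution in it has $\alpha$- and $\omega$-limit sets consisting of equilibria. The derivative of a nonconstant periodic solution changes sign exactly twice per least period.

**(Q2)** [8, Chapter XI], [14]. Let $\delta b>0$, and list the roots $\lambda_1,\lambda_2,\dots$ of $\lambda=a+be^{-\lambda}$ by decreasing real part, with multiplicity. For admissible $n$,

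$$\operatorname{Re}\lambda_n>\operatorname{Re}\lambda_{n+1},\qquad|\operatorname{Im}\lambda_{n+1}|>n\pi.$$

For $a=0$ and $b=-\alpha$ as in Theorem C, exactly $2k$ roots have nonnegative real part. These real parts are positive if $\alpha>\frac\pi2+2\pi(k-1)$.

**(Q3)** [12, Appendices I and III]. A fixed point of a $C^1$ map of a Banach space, with compact derivative, has a locally invariant $C^1$ center-unstable manifold. It is tangent to the spectral subspace of the eigenvalues of modulus at least one.

**(Q4)** Van den Berg and Jaquette [4]. For $0<\alpha\le\pi/2$, all solutions of Wright's equation tend to zero. This computer-assisted theorem is used only for Theorem C.

## 2. Sign changes and nodal values

Fix an admissible $n$ and $K\ge1$. Consider the equations

$$\dot v(t)=a(t)v(t)+b(t)v(t-1),\qquad |a|\le K,\quad K^{-1}\le\delta b\le K,\tag{3}$$

with measurable coefficients on $\mathbb R$. A solution defined on $\mathbb R$ is called *entire*. We use four elementary facts.

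- *Growth.* We have $\|v_t\|\le e^{2K(t-s)}\|v_s\|$ for $t\ge s$.
- *Backward uniqueness.* If some $v_t$ vanishes, then $v\equiv0$, because $b\ne0$.
- *Compactness.* Let $v^i$ solve equations (3) on $[s,\infty)$, with $v_s^i$ bounded. A subsequence converges locally uniformly on $[s,\infty)$. The limit solves an equation (3) on $[s+1,\infty)$, and on $[s,\infty)$ if the $v^i_s$ converge. This follows from Arzelà–Ascoli and weak-$*$ compactness of the coefficients.
- *Removal of $a$.* Multiplication by $\exp(-\int_0^ta)$ preserves signs and reduces (3) to the case $a=0$, $L^{-1}\le\delta b\le L$, where $L=Ke^K$.

In the reduced case, the mean value theorem for integrals gives the following rule.

**(R)** If $r<r'\le r+1$ and $\Delta=v(r')-v(r)\ne0$, there is $\rho\in(r,r')$ such that $v(\rho-1)$ has the sign of $\delta\Delta$ and modulus at least $|\Delta|/L$.

Points $r_0<\dots<r_m$ are *alternating* for a function if its values there are nonzero and alternate in sign. Put

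$$\mathcal K_n=\{\varphi\in X:\ \varphi\text{ does not have }n+1\text{ alternating points}\}.$$

This set is closed, is invariant under multiplication by real numbers, and contains the polynomials of degree less than $n$.

Lemma 1(a),(c) and the first inequality of Lemma 2 are versions of known properties of the discrete Lyapunov function [6, 14, 15]. We include proofs because we need measurable coefficients and uniform constants. Lemmas 3–5 are in the spirit of [15, 19].

**Lemma 1.** *Let $v$ solve (3) on $[s,\infty)$, with $v_s\in\mathcal K_n$.*

*(a) $v_t\in\mathcal K_n$ for all $t\ge s$.*

*(b) If $N_tv=0$ for some $t\ge s+n$, then $v\equiv0$.*

*(c) If $v\not\equiv0$, then $(v(t),v(t-1))\ne(0,0)$ for all large $t$.*

*Proof.* We may assume $a=0$.

(a) It suffices to treat $0<t-s\le1$. Suppose $r_0<\dots<r_n$ lie in $[t-1,t]$ and $(-1)^jv(r_j)>0$. We produce $n+1$ alternating points in $[s-1,s]$. If all $r_j\le s$, we are done.

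Otherwise, let $r_i$ be the first point exceeding $s$. If $(-1)^iv(s)>0$, replace $r_i$ by $s$ and increase $i$ by one. Thus we may assume $i\le n$ and $(-1)^iv(s)\le0$. Apply (R) to $[s,r_i],[r_i,r_{i+1}],\dots,[r_{n-1},r_n]$. We obtain $s<\rho_i<\dots<\rho_n<t$ such that $v(\rho_j-1)$ has sign $\delta(-1)^j$. Since $\delta(-1)^n=-1$, the points

$$\rho_i-1<\dots<\rho_n-1<r_0<\dots<r_{i-1}$$

are alternating. This proves (a).

We record two related implications.

1. If $v(t)=v(t-1)=0$ and $v_t$ has $m\ge1$ alternating points, then $v_{t-1}$ has $m+1$. Indeed, apply (R) to the $m+1$ intervals cut out by these points.
2. If $m$ is admissible, $v(t)=0$ and $v_t$ has $m$ alternating points, then $v_{t-1}$ has $m+1$. Indeed, repeat the proof of (a) with $n=m$, $s=t-1$ and $r_m=t$. The last increment still has the required sign.

(b) Suppose $v_t\ne0$. Applying implication 1 successively $n-1$ times, and then implication 2, gives $v_{t-n}\notin\mathcal K_n$. This contradicts (a).

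(c) Let $m$ be the least admissible number such that $v_{t_0}\in\mathcal K_m$ for some $t_0$. If $m=1$, use (b). If $m\ge2$, every $v_t$ has $m-1$ alternating points. If $v(t)=v(t-1)=0$ with $t\ge t_0+2$, implications 1 and 2 give $v_{t-2}\notin\mathcal K_m$, contradicting (a). ∎

**Lemma 2.** *Under the hypotheses of Lemma 1, there is $C=C(K,n)$ such that*

$$\|v_{t-1}\|\le C\|v_t\|\quad(t\ge s+n+2),\qquad \|v_t\|\le C|N_tv|\quad(t\ge s+2n+2).$$

*Proof.* Take $t=0$. For the first inequality we may assume $a=0$.

For each $0\le j\le n+2$, divide $[-1,0]$ into at most $n$ intervals on which $v_{-j}$ does not change sign. The common refinement contains a closed interval $J_0$ of length at least $1/(n(n+3))$. For $j\le n+1$, the function $v$ is monotone and does not change sign on $J_0-j$.

Let $J_{j+1}$ be the middle third of $J_j$, and put $m_j=\max_{J_j-j}|v|$. Monotonicity and the equation give

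$$\tfrac13|J_j|\,m_{j+1}\le\int_{J_j-j-1}|v|\le2Lm_j\qquad(0\le j\le n).$$

Hence a point $\theta\in J_{n+1}$ satisfies $|v(\theta-j)|\le\eta:=C\|v_0\|$ for $0\le j\le n+1$.

Put $I_j=[\theta-j-1,\theta-j]$. Suppose $j\le n$ and $I_j$ contains $m$ alternating points at which $|v|\ge A>2\eta$. Add the two endpoints and apply (R). Then $I_{j+1}$ contains $m+1$ alternating points at which $|v|\ge A/(2L)$.

If $\|v_{-1}\|>2(2L)^n\eta$, we can start with one point in $I_0$ or $I_1$ and repeat this step $n$ times. We obtain $n+1$ alternating points in $I_n$ or $I_{n+1}$, contradicting Lemma 1(a). This proves the first inequality.

If the second inequality fails, there are solutions $v^i$ with $v^i_{-2n-2}\in\mathcal K_n$, $\|v_0^i\|=1$ and $N_0v^i\to0$. The first inequality bounds $v^i_{-n-1}$. By compactness we obtain a solution on $[-n,\infty)$ with $v_{-n}\in\mathcal K_n$, $\|v_0\|=1$ and $N_0v=0$. This contradicts Lemma 1(b). ∎

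**Lemma 3.** *(a) For each compact $\Sigma\subset\mathcal K_n\setminus\{0\}$ there are $\eta,T>0$ such that, for every equation (3), $\operatorname{dist}(v_0,\Sigma)\le\eta$ implies $v_T\in\mathcal K_n$.*

*(b) For each finite-dimensional subspace $F\subset\mathcal K_n$ there are $C_F,T_F$ such that, for every equation (3),*

$$v_{s+T_F}\notin\mathcal K_n\quad\Longrightarrow\quad\|v_s\|\le C_F\operatorname{dist}(v_s,F).$$

*Proof.* If (a) fails, there are solutions with $v^i_0\to\varphi\in\Sigma$ and $v^i_t\notin\mathcal K_n$ for $0\le t\le i$. A subsequence converges to a nonzero solution $v$ with $v_0=\varphi$.

By Lemma 1(c), every sufficiently late zero $r$ of $v$ has $v(r-1)\ne0$. After removal of $a$, the solution is strictly monotone near $r$. So such zeros are isolated sign changes. Choose a large $t$ with $v(t)v(t-1)\ne0$. Then $v$ has at most $n-1$ zeros in $[t-1,t]$.

On a fixed small neighborhood of each of these zeros, $v^i(\cdot-1)$ has a strict sign for large $i$. Hence $v^i$ has at most one zero there. By uniform convergence it has no other zeros in $[t-1,t]$. Thus $v^i_t\in\mathcal K_n$, a contradiction.

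For (b), apply (a) to the unit sphere of $F$ and use homogeneity. The case $F=\{0\}$ is trivial. ∎

For a fixed equation (3), let $\mathcal E$ be the set of entire solutions with $v_t\in\mathcal K_n$ for all $t$. By Lemma 2 and the equation, the normalized segments $v_t/\|v_t\|$ of nonzero $v\in\mathcal E$ are uniformly Lipschitz. They therefore lie in a compact set

$$\Sigma_*\subset\mathcal K_n\setminus\{0\}\tag{4}$$

depending only on $K$ and $n$. Lemmas 3(a) and 1(a) give $\eta>0$ such that, for $v\in\mathcal E$ and any entire solution $u$,

$$\|u_s\|\le\eta\|v_s\|\text{ along a sequence }s\to-\infty\quad\Longrightarrow\quad v+u\in\mathcal E.\tag{5}$$

**Lemma 4.** *The set $\mathcal E$ is a vector space, and $N_0:\mathcal E\to\mathbb R^n$ is an isomorphism.*

*Proof.* Consider the solutions whose segment at time $-i$ is a polynomial of degree less than $n$. For large $i$, Lemma 1(b) shows that $N_0$ is an isomorphism from this space onto $\mathbb R^n$. By Lemma 2 its inverse is bounded on each compact time interval, uniformly for large $i$. A subsequential limit is a linear right inverse of $N_0$ with values in $\mathcal E$. It remains to show that $N_0$ is injective on $\mathcal E$.

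Suppose $v,w\in\mathcal E$, $u=v-w\ne0$ and $N_0u=0$. The set $\{c:w+cu\in\mathcal E\}$ is closed and contains $0$ and $1$. It is bounded by Lemma 2. Let $c_-$ and $c_+$ be its minimum and maximum, and put $w^\pm=w+c_\pm u$. Then

$$\|u_s\|\le\|w_s^+\|+\|w_s^-\|.$$

For one choice of sign, $\|u_s\|\le2\|w_s^\pm\|$ along a sequence $s\to-\infty$. By (5), $w^\pm\pm\frac\eta2u\in\mathcal E$. This contradicts the choice of $c_\pm$. ∎

## 3. Periodic solutions

**Lemma 5.** *Suppose (3) has period $\omega\ge1$, with period map $M$. For $r>0$, let $P$ be the real spectral projection of $M$ for the eigenvalues of modulus at least $r$, and put $F=PX$.*

*(a) If $\dim F\le n$, then $F\subset\mathcal K_n$.*

*(b) If $r=1$ and $\mathcal E$ contains a nonzero $\omega$-periodic solution, then $\dim F\le n$.*

*(c) If the coefficients are constant and $P$ is the projection onto the $n$ leading modes given by (Q2), then $PX\subset\mathcal K_n$ and $\ker P\cap\mathcal K_n=\{0\}$.*

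*Proof.* (a) Let $Y$ be the space of polynomials of degree less than $n$, and choose a linear surjection $A:Y\to F$. For small $\varepsilon\neq0$, the map $P+\varepsilon A:Y\to F$ is onto, since one of its maximal minors is a nonzero polynomial in $\varepsilon$. Hence $P$ has a linear right inverse $Q:F\to(I+\varepsilon A)Y$.

If $\varepsilon$ is small enough, Lemma 3(a) gives $M^jQF\subset\mathcal K_n$ for large $j$. For $w\in F$, spectral separation gives

$$M^jQM^{-j}w=w+M^j(I-P)QM^{-j}w\longrightarrow w.$$

Thus $w\in\mathcal K_n$.

(b) The space $E_0=\{v_0:v\in\mathcal E\}$ has dimension $n$, and $ME_0=E_0$. Suppose $F\not\subset E_0$. All eigenvalues of $M$ on $F/(F\cap E_0)$ have modulus at least one. The real or imaginary part of an eigenvector therefore gives $u_0\in F\setminus E_0$ such that $\operatorname{dist}(M^{-j}u_0,E_0)$ is bounded for $j\geq0$.

The entire solution with $u_{-j\omega}=M^{-j}u_0$ is not in $\mathcal E$. Hence $u_t\notin\mathcal K_n$ for all sufficiently negative $t$. By Lemma 3(b), $\|u_{-j\omega}\|$ is bounded. Let $v\in\mathcal E$ be the periodic solution. By (5), $v+\varepsilon u\in\mathcal E$ for small $\varepsilon$. Lemma 4 gives $u\in\mathcal E$, a contradiction.

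(c) By (a), $PX\subset\mathcal K_n$. Since $PX$ is invariant and has dimension $n$, Lemma 4 gives $PX=\{v_0:v\in\mathcal E\}$. Suppose $0\ne z_0\in\ker P\cap\mathcal K_n$. By Lemma 2, the functions $z(t+\cdot)/\|z_t\|$ have a subsequential limit $v\in\mathcal E$ as $t\to\infty$. Then $\|v_0\|=1$ and $v_0\in\ker P\cap PX$, which is impossible. ∎

**Lemma 6.** *Suppose $\delta f_y>0$ on $\mathbb R^2$, and let $n$ be admissible.*

*(a) A nonconstant periodic solution with least period $\ell>2/n$ has index at most $n$.*

*(b) If $B=\sup|f_y|<\pi n$, then $\nu\le n$.*

*Proof.* (a) Let $p$ be the solution. By (Q1), the average number of sign changes of $\dot p$ in a unit interval is $2/\ell<n$. So $\dot p_t\in\mathcal K_n$ for some $t$. Since $\dot p$ is a periodic solution of the variational equation, Lemma 1(a) gives this for all $t$. Apply Lemma 5(b).

(b) At an equilibrium, a root with $\operatorname{Re}\lambda\ge0$ satisfies $|\operatorname{Im}\lambda|\le B<\pi n$. By (Q2), the index is at most $n$.

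For a nonconstant $p$ with least period $\ell$ and mean $\bar p$, we prove a period bound of Yorke's type [22]. Since $\int_0^\ell\dot p\,f(p,\bar p)\,dt=0$, Wirtinger's inequality gives

$$\|\dot p\|_2^2=\int_0^\ell\dot p\,\bigl[f(p,p(t-1))-f(p,\bar p)\bigr]dt\le B\|\dot p\|_2\|p-\bar p\|_2\le\frac{B\ell}{2\pi}\|\dot p\|_2^2.$$

Thus $\ell\ge2\pi/B>2/n$, and (a) applies. ∎

## 4. Construction for prepared equations

Call $f$ *prepared* if $|f_x|\le K$ and $K^{-1}\le\delta f_y\le K$ for some $K$, and

$$f(x,y)=-a_0x+b_0y+h(x,y),\qquad a_0>|b_0|,$$

where $h$ is bounded and vanishes for all sufficiently large $|x|$.

**Throughout this section, $f$ is prepared and $n\ge\nu$ is admissible.**

Differences of solutions and solutions of variational equations satisfy (3). The semigroup $U(t)$ of $\dot z=-a_0z+b_0z(t-1)$ is exponentially stable. Variation of constants gives a constant $H$ such that

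$$\|S(t)\varphi-U(t)\varphi\|\le H\qquad(t\ge0,\ \varphi\in X).\tag{6}$$

In particular, a prepared equation has a global attractor.

Let $E$ be the space of the $n$ leading modes of $U$. By Lemma 5(c), $E\subset\mathcal K_n$. Put $d(\varphi)=\operatorname{dist}(\varphi,E)$. Since $U(t)E=E$, there are $C_0,c>0$ with

$$d(S(t)\varphi)\le C_0e^{-ct}d(\varphi)+H.\tag{7}$$

**Proposition 7.** *There is $\gamma>0$ such that for every $\rho$ there is $C_\rho$ with the following property. If $d(\varphi)\le\rho$ and $v_t=DS(t)(\varphi)v_0\notin\mathcal K_n$, then*

$$\|v_t\|\le C_\rho e^{-\gamma t}\|v_0\|.$$

*Proof.* Define, with $\sup\emptyset=0$,

$$\Lambda_t(\varphi)=\sup\bigl\{\|v_t\|:\ \|v_0\|\le1,\ v_t=DS(t)(\varphi)v_0\notin\mathcal K_n\bigr\}.$$

Then $\Lambda_t\le e^{2Kt}$. By Lemma 1(a),

$$\Lambda_{s+t}(\varphi)\le\Lambda_s(\varphi)\,\Lambda_t(S(s)\varphi).\tag{8}$$

The upper semicontinuous envelope $\overline\Lambda_t$ of $\Lambda_t$ satisfies the same two inequalities.

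*Step 1: periodic points.* Let $\varphi$ have period $\omega\ge1$. Let $F$ be the spectral subspace of $M=DS(\omega)(\varphi)$ for the eigenvalues of modulus at least one. Since $\dim F\le\nu\le n$, Lemma 5(a) gives $F\subset\mathcal K_n$. There are $C$ and $\theta\in(0,1)$ with $\operatorname{dist}(M^jv_0,F)\le C\theta^j\|v_0\|$.

For fixed $j$ and all $\varphi'$ close enough to $\varphi$, variational solutions along $\varphi'$ therefore satisfy

$$\operatorname{dist}(v_{j\omega},F)\le(C+1)\theta^j\|v_0\|.$$

Lemma 3(b) and the growth bound give $\overline\Lambda_t(\varphi)\le C'\theta^j$ for $j\omega+T_F\le t\le(j+1)\omega+T_F$, with $C'$ independent of $j$. Thus $\overline\Lambda_t(\varphi)$ decays exponentially.

*Step 2: a neighborhood of the attractor.* We claim that $\overline\Lambda_m<1/2$ on $\mathcal A$ for some integer $m\ge1$. We use the standard argument for subadditive growth rates; compare [18]. The functions

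$$g_m=\log\max(\overline\Lambda_m,e^{-m})$$

are upper semicontinuous and subadditive over $S(1)$. They satisfy $-m\le g_m\le2Km$.

Suppose the claim is false, and choose $\varphi_m\in\mathcal A$ with $g_m(\varphi_m)\ge-\log2$. Let $\mu_m$ be the average of the point masses at $S(j)\varphi_m$, $0\le j<m$. A subsequence converges weakly to an $S(1)$-invariant probability measure $\mu$ on $\mathcal A$.

Fix $q\ge1$. Split $[0,m]$ into blocks of length $q$, with each of the $q$ possible offsets, and add the resulting subadditivity inequalities. This gives

$$q\,g_m(\varphi_m)\le\sum_{j=0}^{m-1}g_q(S(j)\varphi_m)+C_q.$$

Divide by $m$ and use upper semicontinuity to obtain $\int g_q\,d\mu\ge0$. Since $g_q/q\le2K$, Fatou's lemma gives

$$\int\limsup_{q\to\infty}\frac{g_q}{q}\,d\mu\ge0.$$

By Poincaré recurrence, $\mu$-almost every point belongs to its own $\omega$-limit set. By (Q1), such a point is an equilibrium or lies on a periodic orbit. By Step 1, the integrand is negative almost everywhere. This contradiction proves the claim. Upper semicontinuity now gives $\Lambda_m<1/2$ on a neighborhood $V$ of $\mathcal A$.

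*Step 3: large solutions.* Fix $m'\geq1$ with $\|U(m')\|\le1/4$. We claim that for each $\rho'$ there is $R$ such that $\Lambda_{m'}(\varphi)\le1/2$ whenever $d(\varphi)\le\rho'$ and $\|\varphi\|\ge R$.

Let $d(\varphi_i)\le\rho'$ and $\|\varphi_i\|\to\infty$. Along a subsequence, $\varphi_i/\|\varphi_i\|$ tends to a unit vector of $E$. By (6), the normalized solutions $x^i/\|\varphi_i\|$ converge on $[0,m']$ to a nonzero exponential polynomial. So $|x^i(t)|\to\infty$ for all but finitely many $t\in[0,m']$.

The coefficients of the variational equations therefore converge in $L^1(0,m')$ to $-a_0$ and $b_0$. By Gronwall's inequality, $DS(m')(\varphi_i)\to U(m')$ in operator norm. This proves the claim.

*Step 4: conclusion.* If $d(\varphi)\le\rho$, then (7) bounds $d$ along the orbit by $\rho'=C_0\rho+H$. Apply Step 3 on successive intervals of length $m'$, until one of them begins in the ball of radius $R$. After a further time depending only on $\rho$, the orbit stays in $V$. From then on apply Step 2 on intervals of length $m$. By (8), the proposition holds with $\gamma=(\log2)/\max(m,m')$. ∎

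Let $\Gamma_T(\varphi)=N_Tx$, where $x$ is the solution with $x_0=\varphi$. Put $T_0=T_E+n$, with $T_E$ from Lemma 3(b).

**Proposition 8.** *Let $T\ge T_0$.*

*(a) For each $\psi\in X$, the map $\Gamma_T:\psi+E\to\mathbb R^n$ is a $C^1$ diffeomorphism.*

*(b) If $\Gamma_T(\varphi^0)=\Gamma_T(\varphi^1)$ and $d(\varphi^0),d(\varphi^1)\le\rho$, then*

$$\|S(t)\varphi^0-S(t)\varphi^1\|\le C'_\rho e^{-\gamma t}\qquad(0\le t\le T),$$

*where $C'_\rho$ does not depend on $T$.*

*Proof.* (a) Since $E\subset\mathcal K_n$, Lemma 1(b) shows that the map and its derivative are injective. By (6), the map $e\mapsto\Gamma_T(\psi+e)$ differs by a bounded term from the corresponding linear map for $U$. That linear map is injective by the same lemma. Thus $\Gamma_T$ is proper on $\psi+E$. Its image is open and closed, so it equals $\mathbb R^n$.

(b) Choose $\psi^i\in\varphi^i+E$ with $\|\psi^i\|\le\rho$, and put $\psi^\sigma=(1-\sigma)\psi^0+\sigma\psi^1$ for $0\le\sigma\le1$. By (a), there is a unique $\varphi^\sigma\in\psi^\sigma+E$ with $\Gamma_T(\varphi^\sigma)=\Gamma_T(\varphi^0)$. By the implicit function theorem, this is a $C^1$ path from $\varphi^0$ to $\varphi^1$. It satisfies $d(\varphi^\sigma)\le\rho$.

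The variational solution $v_t=\partial_\sigma S(t)\varphi^\sigma$ satisfies

$$N_Tv=0,\qquad d(v_0)\le2\rho.$$

If $v\ne0$, Lemma 1 gives $v_t\notin\mathcal K_n$ for $0\le t\le T-n$. Lemma 3(b) then gives $\|v_0\|\le2C_E\rho$. Proposition 7, followed by the growth bound on $[T-n,T]$, yields $\|v_t\|\le C'_\rho e^{-\gamma t}$ on $[0,T]$. Integrate over $\sigma$. ∎

**Proposition 9.** *The prepared equation has a nodal inertial manifold $\mathcal M$ of dimension $n$. It is invariant, it is the whole graph in (M1), and (M2) holds with $t_0=0$.*

*Proof.* Let $\mathcal X$ be the set of entire solutions with $d(x_t)\le H$ for all $t$, and put $\mathcal M=\{x_0:x\in\mathcal X\}$. This set is invariant. By (7), it contains $\mathcal A$.

*Parametrization.* Suppose $x,y\in\mathcal X$ and $N_0x=N_0y$. Proposition 8(b) on $[-T,0]$ gives

$$\|x_t-y_t\|\le C'_He^{-\gamma(T+t)}\qquad(-T\le t\le0).\tag{9}$$

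Letting $T\to\infty$ shows that $x=y$.

Given $\xi\in\mathbb R^n$ and $T\ge T_0$, Proposition 8(a) provides a solution $x^{\xi,T}$ with $x^{\xi,T}_{-T}\in E$ and $N_0x^{\xi,T}=\xi$. By (7), $d\le H$ along this solution. So (9) applies to $x^{\xi,T}$ and $x^{\xi,T'}$ for $T'>T$. As $T\to\infty$, these solutions converge locally uniformly to the unique $x^\xi\in\mathcal X$ with $N_0x^\xi=\xi$. Define

$$\Phi(\xi)=x_0^\xi,\qquad G(\xi)=x^\xi(-n).$$

Since $\mathcal X$ is invariant under time translation, the identities in (M3) follow.

*Lipschitz bounds.* The difference $x^{\xi,T}-x^{\xi',T}$ starts in $E\subset\mathcal K_n$. By Lemma 1(a) and passage to the limit,

$$x_t^\xi-x_t^{\xi'}\in\mathcal K_n\qquad(t\in\mathbb R).\tag{10}$$

By Lemma 2, $\xi\mapsto x^\xi$ is globally Lipschitz into $C([-q,q])$ for each $q$, and $\Phi$ is bi-Lipschitz.

*Smoothness.* Let $\xi_i\ne\xi_i'$ both tend to $\xi$, with $(\xi_i-\xi_i')/|\xi_i-\xi_i'|\to\zeta$. The quotients

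$$\bigl(x^{\xi_i}-x^{\xi_i'}\bigr)/|\xi_i-\xi_i'|$$

are precompact for locally uniform convergence. Every limit solves the variational equation along $x^\xi$, has nodal values $\zeta$, and by (10) belongs to the space $\mathcal E$ of that equation. By Lemma 4, the limit is unique and depends linearly on $\zeta$. Thus $\Phi$ and $G$ are strictly differentiable at every point, and hence $C^1$.

*Graph property.* Let $P$ be as in (M1). By Lemma 5(c), $P$ does not vanish on the compact set $\Sigma_*$ of (4). By (10),

$$\|P(\varphi-\psi)\|\ge c\|\varphi-\psi\|\qquad(\varphi,\psi\in\mathcal M)$$

for some $c>0$. So $P\Phi$ is a bi-Lipschitz $C^1$ map between $n$-dimensional spaces, and is therefore a diffeomorphism onto $PX$. The manifold $\mathcal M$ is the graph of $(I-P)\Phi(P\Phi)^{-1}$.

*Tracking.* Let $d(\varphi)\le\rho$, where $\rho\ge H$. For each $T\ge T_0$, translation of the parametrization gives $\psi^T\in\mathcal M$ with $\Gamma_T(\psi^T)=\Gamma_T(\varphi)$. Proposition 8(b) gives

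$$\|S(t)\varphi-S(t)\psi^T\|\le C'_\rho e^{-\gamma t}\qquad(0\le t\le T).$$

Taking $t=0$ shows that the $\psi^T$ are bounded. Since $\Phi$ is bi-Lipschitz, a subsequence converges in $\mathcal M$ as $T\to\infty$. Its limit satisfies (M2). ∎

## 5. Proofs of the theorems

### Preparing the equation and returning to it

Choose bounded open intervals $J\Subset J'\Subset J''$ such that $J$ contains all values on $\mathcal A$, and $\delta f_y>0$ on the closure of $J''\times J''$. Choose smooth functions $\chi$ and $r$ with

- $0\le\chi\le1$, $\chi=1$ on $J$, and $\chi=0$ outside $J'$;
- $0\le r'\le1$, $r(y)=y$ on $J'$, and $r(\mathbb R)\subset J''$.

For any constants with $\delta b_0>0$ and $a_0>|b_0|$, put

$$\tilde f(x,y)=\chi(x)\bigl[f(x,r(y))+b_0(y-r(y))\bigr]+(1-\chi(x))(-a_0x+b_0y).\tag{11}$$

Then

$$\tilde f_y=\chi r'\,f_y(x,r(y))+(1-\chi r')\,b_0.\tag{12}$$

Also $\tilde f+a_0x-b_0y=\chi(x)[f(x,r(y))+a_0x-b_0r(y)]$. Thus $\tilde f$ is prepared and equals $f$ on $J\times J$. Let $\tilde\nu$ be the supremum of the indices of its periodic solutions.

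**Lemma 10.** *If $n\ge\tilde\nu$ is admissible, the original equation has a nodal inertial manifold of dimension $n$.*

*Proof.* Let $\mathcal M$ be the manifold for $\tilde f$ from Proposition 9. Let $O$ be the set of initial data whose original solution stays in $J$ for all $t\ge-1$. This set is positively invariant and contains $\mathcal A$, and the two semiflows agree on it.

All solutions with $J$-valued initial data lie in $J$ after a common time. Membership in $O$ is therefore a condition on a compact time interval, so $O$ is open. Put $\mathcal N=\mathcal M\cap O$. This set is positively invariant, contains $\mathcal A$, and satisfies (M1) and (M3).

Original solutions from a bounded set lie in a fixed compact subinterval of $J$ after a common time. From that time on, Proposition 9 supplies tracking solutions in $\mathcal M$ with a uniform constant. After a further common time, these also stay in $J$, and so lie in $\mathcal N$. This proves (M2). ∎

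### Proof of Theorem A

Choose the three intervals close to $I$, and take $|b_0|<\pi n$. By (12), $\sup|\tilde f_y|<\pi n$. Lemma 6(b) gives $\tilde\nu\le n$, and Lemma 10 applies. ∎

### Proof of Theorem B

(a) Let $\mathcal N$ be an inertial manifold of dimension $d$. Let $\varphi$ be a point with period $\omega\geq1$ and index $m\ge1$. Put $\Psi=S(\omega)$, and let $W$ be the $m$-dimensional manifold from (Q3).

Near $\varphi$, the restriction $\Psi|_W$ has a $C^1$ inverse whose derivative at $\varphi$ has spectral radius at most one. Hence for every $\varepsilon>0$ there is $c>0$ with the following property: for each $j$, the points of $W$ within $ce^{-\varepsilon j}$ of $\varphi$ lie in the image under $\Psi^j$ of the unit ball about $\varphi$. These points are within $Ce^{-\kappa j}$ of $\mathcal N$, where $\kappa>0$ does not depend on $\varepsilon$.

Take $\varepsilon<\kappa$. Among these points we can choose at least $c'e^{(\kappa-\varepsilon)jm}$ with mutual distances at least $5Ce^{-\kappa j}$. They yield equally many points of $\mathcal N$ near $\varphi$ with mutual distances at least $Ce^{-\kappa j}$. A bounded bi-Lipschitz chart contains only $O(e^{\kappa jd})$ such points. Letting $j\to\infty$ and then $\varepsilon\to0$ gives $m\le d$.

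(b) Enlarge $R$ so that $J=(-R,R)$ contains all values on $\mathcal A$, and take $J'$ symmetric about zero. If $|y|\le|x|$, then (11) is a convex combination of $f(x,y)$ and $-a_0x+b_0y$. Hence $\tilde f$ satisfies (D).

Let $p$ be a periodic solution of the prepared equation. At a maximum of $|p|$ we have $\dot p=0$, so (D) gives $|p|<R$. Thus $p$ solves the original equation, with the same variational equation. Hence $\tilde\nu\le\nu$, and Lemma 10 applies. ∎

### Proof of Theorem C

We first bound periods from below. The integral inequality behind the next lemma is a form of a known sharp inequality on the circle; compare [9].

**Lemma 11.** *Let $p$ be a nonconstant periodic solution of Wright's equation, with least period $\ell$. Then $\alpha\ell\ge2\pi$. If $\alpha\le\frac\pi2+2\pi k$ with $k\ge1$, then $\ell>1/k$.*

*Proof.* Put $x(t)=p(t/\alpha)$, $u=e^x$ and $\Theta=\alpha\ell$. Then $\dot x(t)=1-u(t-\alpha)$. Hence $u$ has mean one, and

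$$\int_0^\Theta\dot x^2\,dt=\int_0^\Theta(u-1)^2\,dt.$$

Let $u_-<1<u_+$ be the extreme values of $u$, and put $w(u)=(u_+-u)(u-u_-)$. The function $(u-1)^2+w(u)$ is affine in $u$, so its mean is $w(1)$. Since $u$ crosses $[u_-,u_+]$ at least twice per period,

$$\Theta\,w(1)=\int_0^\Theta\bigl(\dot x^2+w(u)\bigr)dt\ge2\int_0^\Theta\frac{|\dot u|}{u}\sqrt{w(u)}\,dt\ge4\int_{u_-}^{u_+}\frac{\sqrt{w(u)}}u\,du=2\pi\bigl(\sqrt{u_+}-\sqrt{u_-}\bigr)^2.$$

Moreover,

$$\bigl(\sqrt{u_+}-\sqrt{u_-}\bigr)^2=w(1)+\bigl(1-\sqrt{u_+u_-}\bigr)^2.$$

As $w(1)>0$, we obtain $\Theta\ge2\pi$.

Suppose now that $\sigma=1-k\ell\ge0$. By periodicity, $\dot p(t)=-\alpha(e^{p(t-\sigma)}-1)$. A scalar autonomous ordinary differential equation has no nonconstant periodic solution, so $\sigma>0$. Then $p(\sigma t)$ is a nonconstant periodic solution of Wright's equation with parameter $\alpha\sigma$. By (Q4), $\alpha\sigma>\pi/2$. Therefore

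$$\alpha=\alpha\sigma+k\alpha\ell>\tfrac\pi2+2\pi k.$$

This proves the second assertion. ∎

Lemmas 11 and 6(a) show that every nonconstant periodic solution has index at most $2k$. The only equilibrium has index $2k$ by (Q2). Thus $\nu=2k$, and Theorem B(a) gives the lower bound.

Wright's equation does not satisfy (D), so we check directly that a suitable preparation adds no periodic solutions. Take $R>\alpha e^\alpha$ so large that $J=(-R,R)$ contains all values on $\mathcal A$. In (11), choose $J'=(-R-1,R+1)$ and $b_0=-\alpha/(R+1)$.

Let $p$ be a periodic solution of the prepared equation. Considering a maximum of $|p|$ gives $|p|<R+1$. So, with $y=p(t-1)$,

$$\dot p=-\chi(p)\,\alpha(e^y-1)+(1-\chi(p))(-a_0p+b_0y).$$

If $p$ has a positive maximum at $t$, this formula forces $p(t-1)\le0$. It also gives $\dot p\le\alpha$ wherever $p\ge0$. Integrating from the last zero before $t$ gives $p\le\alpha$.

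Similarly, at a negative minimum we have $p(t-1)\ge0$, and $\dot p\ge-\alpha e^\alpha$ wherever $p\le0$. Hence $p\ge-\alpha e^\alpha$.

Thus $p$ takes values in $J$ and solves Wright's equation. So $\tilde\nu\le2k$, and Lemma 10 gives a nodal inertial manifold of dimension $2k$.

The attractor is a compact subset of this manifold, so its upper box-counting dimension is at most $2k$. If $\alpha>\frac\pi2+2\pi(k-1)$, the attractor contains the $2k$-dimensional local unstable manifold of zero. Its topological dimension is then at least $2k$. Hence all three dimensions equal $2k$. ∎

## 6. Strict monotonicity is needed

**Proposition 12.** *There is a smooth bounded $g$ with $g'\ge0$ such that the semiflow of $\dot x=-x+g(x(t-1))$ is not injective on its global attractor. In particular, no reduction (2) exists in any dimension.*

*Proof.* Take $\beta\ge3$ so large that $\lambda+1=\beta e^{-\lambda}$ has a nonreal root $\mu$ with $\operatorname{Re}\mu>0$. Its real root $\lambda$ satisfies $\lambda>\operatorname{Re}\mu$. Let $g$ be smooth, odd and nondecreasing, with $g(y)=\beta y$ on $[0,1]$ and $g=c:=\beta+1$ on $[2,\infty)$. Then $g(y)>y$ on $(0,c)$.

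For small $\varepsilon\ge0$, the function

$$x^\varepsilon(t)=\tfrac12e^{\lambda t}+\varepsilon\operatorname{Re}e^{\mu t}\qquad(t\le0)$$

solves the equation and is positive on $[-1,0]$. Its continuation is a bounded entire solution, so it lies in the attractor. It remains below $c$, since $\dot x\le c-x$.

The semiflow preserves order. The solution with a small positive constant initial value is nondecreasing and converges to $c$. By comparison, $x^\varepsilon(t)\to c$. Hence, for large $t$,

$$x^\varepsilon(t)=c-\kappa_\varepsilon e^{-t},\qquad\kappa_\varepsilon>0.$$

So $x^\varepsilon$ eventually coincides with a time translate of $x^0$. For $\varepsilon>0$ these two solutions are distinct, because $x^\varepsilon$ takes negative values and $x^0$ does not. This proves noninjectivity. A reduction (2) is impossible because solutions of (2) are unique backward in time. ∎

## References

1. M. Anikushin, *Frequency theorem and inertial manifolds for neutral delay equations*, arXiv:2003.12499; *Nonlinear semigroups for delay equations in Hilbert spaces, inertial manifolds and dimension estimates*, arXiv:2004.13141.
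2. M. Anikushin, A. Romanov, *Hidden and unstable periodic orbits as a result of homoclinic bifurcations in the Suarez–Schopf delayed oscillator and the irregularity of ENSO*, arXiv:2102.11711.
3. B. Bánhelyi, T. Csendes, T. Krisztin, A. Neumaier, *Global attractivity of the zero solution for Wright's equation*, SIAM J. Appl. Dyn. Syst. 13 (2014), 537–563.
4. J. B. van den Berg, J. Jaquette, *A proof of Wright's conjecture*, J. Differential Equations 264 (2018); arXiv:1704.00029.
5. G. Buza, G. Haller, *Existence of spectral submanifolds in time delay systems*, arXiv:2512.22062.
6. Y. Cao, *The discrete Lyapunov function for scalar differential delay equations*, J. Differential Equations 87 (1990).
7. C. Chicone, *Inertial and slow manifolds for delay equations with small delays*, J. Differential Equations 190 (2003).
8. O. Diekmann, S. van Gils, S. Verduyn Lunel, H.-O. Walther, *Delay Equations*, Springer, 1995.
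9. P. Exner, E. Harrell, M. Loss, *Optimal eigenvalues for some Laplacians and Schrödinger operators depending on curvature*, Oper. Theory Adv. Appl. 108 (1999).
10. J. Jaquette, *A proof of Jones' conjecture*, J. Differential Equations 266 (2019); arXiv:1801.09806.
11. T. Krisztin, H.-O. Walther, *Unique periodic orbits for delayed positive feedback and the global attractor*, J. Dynam. Differential Equations 13 (2001).
12. T. Krisztin, H.-O. Walther, J. Wu, *Shape, Smoothness and Invariant Stratification of an Attracting Set for Delayed Monotone Positive Feedback*, Fields Institute Monographs 11, AMS, 1999.
13. I. Kukavica, *Inertial manifolds for second-order parabolic equations in one space dimension*, arXiv:2611.39185.
14. J. Mallet-Paret, *Morse decompositions for delay-differential equations*, J. Differential Equations 72 (1988).
15. J. Mallet-Paret, G. R. Sell, *Systems of differential delay equations: Floquet multipliers and discrete Lyapunov functions*, J. Differential Equations 125 (1996).
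16. J. Mallet-Paret, G. R. Sell, *The Poincaré–Bendixson theorem for monotone cyclic feedback systems with delay*, J. Differential Equations 125 (1996).
17. C. McCord, K. Mischaikow, *On the global dynamics of attractors for scalar delay equations*, J. Amer. Math. Soc. 9 (1996), 1095–1133.
18. S. J. Schreiber, *On growth rates of subadditive functions for semiflows*, J. Differential Equations 148 (1998).
19. I. Tereščák, *Dynamical systems with discrete Lyapunov functionals*, Ph.D. thesis, Comenius University, 1994.
20. H.-O. Walther, *The 2-dimensional attractor of $x'(t)=-\mu x(t)+f(x(t-1))$*, Mem. Amer. Math. Soc. 113 (1995), no. 544.
21. H.-O. Walther, M. Yebdri, *Smoothness of the attractor of almost all solutions of a delay differential equation*, Dissertationes Math. 368 (1997).
22. J. A. Yorke, *Periods of periodic solutions and the Lipschitz constant*, Proc. Amer. Math. Soc. 22 (1969).
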